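\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}

\title{The $(a_1,a_2,\dots,a_k)$-core partitions and the periodic height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponential order of the number of $(a_1,\dots,a_k)$-core partitions for every $k$. For almost all tuples with sum $n$, its logarithm is $\sigma_k(a_1,\dots,a_k)+O(n^{(k-2)^2/(k-1)^2}\log n)$, where $\sigma_k$ is a concave homogeneous function. Every tuple has at least $e^{\sigma_k}/(8n^2)$ cores, and moduli of comparable size have exponentially more exactly when they satisfy a short linear relation. The same description holds inside each family defined by linear relations. As an application, we show that the growth rates for nearly equal moduli, which include the Catalan rate $4$ and the Motzkin rate $3$, decrease to $2$ with order type $\omega^\omega$. We also show that generic $(s,s+t,s+u,s+t+u)$-cores with $t,u=o(s)$ have growth rate $64/27$.

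\medskip
\noindent\emph{Keywords:} simultaneous core partitions, numerical semigroups, height functions, entropy, square ice

\noindent\emph{MSC:} 05A17, 05A16, 82B20
\end{abstract}

\section{Introduction}

Let $\la=(\la_1,\dots,\la_\ell)$ be a partition, drawn as a Young diagram. The hook of a box consists of that box and all boxes directly below it or directly to its right, and the number of these boxes is its hook length. The hook lengths of the first column form the \emph{beta-set} $\beta(\la)$. If none of the positive integers $a_1,\dots,a_k$ occurs as a hook length, then $\la$ is called an \emph{$(a_1,\dots,a_k)$-core}. We call the $a_i$ the \emph{moduli}. The number $N(a_1,\dots,a_k)$ of such partitions is finite exactly when $\gcd(a_1,\dots,a_k)=1$ (see \cite{Xiong}). For two moduli it was found by Anderson.

\begin{thm}[\cite{Anderson}]\label{thm:anderson}
If $\gcd(a,b)=1$, then $N(a,b)=\frac1{a+b}\binom{a+b}{a}$.
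\end{thm}

Much of the later work on more than two moduli concerns arithmetic progressions (see \cite{AL,BNY,Wang,YZZ} and the survey \cite{CKNS}). For instance, $N(s,s+1,s+2)$ is the $s$th Motzkin number. Cho--Huh--Sohn completed this line of work and derived a closed formula from the following bijection.

\begin{thm}[\cite{CHS}]\label{thm:chs}
Let $\gcd(s,t)=1$ and $p\ge2$. The $(s,s+t,\dots,s+pt)$-cores correspond to the rational Motzkin paths of type $(s+t,-t)$ having no factor $UF^iU$ with $0\le i\le p-3$.
\end{thm}

In both theorems the moduli depend linearly on two parameters, and this is why paths appear. General bounds for $N$ have been studied in the language of ideals of numerical semigroups \cite{CDG}. However, we know of no result that gives even the exponential order of $N$ for a general tuple of four or more moduli.

In this paper, we find this order for any number of moduli depending on any number of parameters. A \emph{linear family of rank $r\ge2$} is a list $U=(u_1,\dots,u_k)$ of vectors generating $\Z^r$ for which the cone
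\[
\cC_U=\{\al\in\R^r:\al\cdot u_i>0\text{ for all }i\}
\]
is nonempty. A \emph{member} of $U$ is a primitive integer vector $\al\in\cC_U$. Its moduli $a_i=\al\cdot u_i$ have greatest common divisor $1$, and we write
\[
N(\al)=N(a_1,\dots,a_k),\qquad n=a_1+\dots+a_k,\qquad
\rho(\al)=\min\{|v|:0\ne v\in\Z^r,\ \al\cdot v=0\},
\]
where $|v|$ is the maximum norm. The number of members with $n\le X$ has order $X^r$. The vectors $(1,0),(1,1),\dots,(1,p)$ give the progressions of Theorem \ref{thm:chs}. The standard basis of $\Z^k$ gives \emph{all} $k$-tuples, and for this family we write $\sigma_k$ for the function $\sigma_U$ in our main theorem.

\begin{thm}\label{thm:main}
Let $U$ be a linear family of rank $r$. There is a function $\sigma_U:\cC_U\to[0,\infty)$, concave and homogeneous of degree one, with the following properties.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that every member satisfies
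\[
-\log(8n^2)\ \le\ \log N(\al)-\sigma_U(\al)\ \le\ Cn\,\frac{\log 2\rho(\al)}{\rho(\al)}\,.
\]
\item[(b)] For every $B$ there is $c>0$ such that
\[
\log N(\al)\ge\sigma_U(\al)+cn
\]
whenever $\rho(\al)\le B$, $n\le B\min_i a_i$, and $n$ is sufficiently large.
\item[(c)] For every $\eps>0$ there is $C_\eps$ such that, for large $X$, all but at most $\eps X^r$ of the members with $n\le X$ satisfy
\[
|\log N(\al)-\sigma_U(\al)|\le C_\eps\, n^{\left(\frac{r-2}{r-1}\right)^2}\log n\,.
\]
\end{enumerate}
\end{thm}

The function $\sigma_U$ is given by the limit formula \eqref{eq:sigmal}, \eqref{eq:rate}, whose terms are finite counts. For example, four typical moduli have $\exp(\sigma_4+O(n^{4/9}\log n))$ cores.

Tuples with short relations are also covered, since one may pass to the family defined by these relations. Thus every infinite sequence of distinct $k$-tuples with bounded ratios has a subsequence on which $\log N\sim\sigma_U$ for a suitable family $U$ (Corollary \ref{cor:all}).

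The Catalan and Motzkin numbers count cores whose moduli are nearly equal. We call $\kappa$ a \emph{growth rate} if $N(A_j)^{1/\min A_j}\to\kappa$ for some finite sets $A_j$ of positive integers with
\[
\gcd A_j=1,\qquad \min A_j\to\infty,\qquad \max A_j/\min A_j\to1 .
\]
The number of moduli is not restricted here.

\begin{thm}\label{thm:rates}
The set $\cK$ of growth rates is countable and compact, with $\max\cK=4$ and $\min\cK=2$. Listed in decreasing order, $\cK\setminus\{2\}$ is well ordered, of order type $\omega^\omega$.
\end{thm}

The rate of the simplest two-dimensional progression can be evaluated.

\begin{thm}\label{thm:ice}
Let $s,t,u$ be positive integers with $\gcd(s,t,u)=1$. If $t,u=o(s)$ and $\rho(s,t,u)\to\infty$, then
\[
N(s,\,s+t,\,s+u,\,s+t+u)=(64/27)^{s+o(s)}.
\]
\end{thm}

We prove these results by identifying cores with height functions on a discrete torus of dimension $r-1$. For the family of all $k$-tuples these are the stepped surfaces of Linde--Moore--Nordahl \cite{LMN}, further studied by Lammers \cite{Lammers}. The existence and concavity of an entropy for such surfaces are known \cite{CKP,Lammers,Sheffield}, and we include a short proof giving the rate that we need. The lower bound in (a) adapts the inequality of Ruozzi \cite{Ruozzi} for graph covers (see also \cite{Csikvari}), by means of the cluster swapping of Sheffield \cite{Sheffield}.

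Part (c) requires a different idea. A typical member has $\rho$ of order $n^{1/(r-1)}$, so cutting the torus open leaves an error with exponent $(r-2)/(r-1)$, as in (a). We square this exponent by gluing two height functions of slightly different slopes along the hypersurfaces where they cross.

Theorem \ref{thm:main} is proved in Section \ref{sec:2}, and Theorems \ref{thm:rates} and \ref{thm:ice} in Section \ref{sec:3}. The order type $\omega^\omega$ is familiar from the volumes of hyperbolic $3$-manifolds (J{\o}rgensen--Thurston \cite{Thurston}) and from growth rates of groups (Fujiwara--Sela \cite{FS}). Our deduction of it follows the same pattern of compactness, continuity, and strict monotonicity. Theorem \ref{thm:ice} rests on Lieb's solution of square ice \cite{Lieb}.

\section{Counting $(a_1,a_2,\dots,a_k)$-core partitions}\label{sec:2}

Throughout this section $U$ is fixed, $d=r-1$, and $w=u_1+\dots+u_k$, so that $n=\al\cdot w$. Positive constants $c,C$ and implied constants may depend on $U$ and may change from line to line.

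A change of basis of $\Z^r$ alters $\rho(\al)$ by a bounded factor, so we assume that $w=(0,\dots,0,\gamma)$ with $\gamma\ge1$. We write $\|x\|$ for the maximum norm of the first $d$ coordinates of $x$. We regard $\Z^r$ as a connected graph in which $x$ is adjacent to the points $x\pm u_i$. Paths and distances refer to this graph or to its quotients.

\subsection{Periodic height functions}

\begin{defn}
A \emph{height function} is a map $f:\Z^r\to\Z$ such that
\[
f(x+u_i)\ge f(x)\quad\text{and}\quad f(x+w)=f(x)+1\qquad\text{for all $x$ and $i$.}
\]
The set of \emph{slopes} is the bounded convex set $\cP=\{\tau\in\cC_U:\tau\cdot w=1\}$. A \emph{period pair} $(L,\tau)$ consists of a slope $\tau$ and a subgroup $L\subset\Z^r$ of finite index $n_L$ such that $w\in L$ and $\tau\cdot L\subset\Z$. We let $\cH(L,\tau)$ be the set of height functions satisfying $f(x+v)=f(x)+\tau\cdot v$ for all $v\in L$, and put
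\[
Z(L,\tau)=\#\{f\in\cH(L,\tau):f(0)=0\},\qquad
\rho(L)=\min\{\|v\|:v\in L\setminus\Z w\}.
\]
\end{defn}

Since $\tau\cdot w=1$, we have $L\cap\R w=\Z w$ and $\rho(L)\ge1$. Every increment $f(x+u_i)-f(x)$ is $0$ or $1$. Hence \emph{the difference of two height functions changes by at most $1$ along an edge}. For $\theta\in\R$, the \emph{flat} function $\phi_{\tau,\theta}(x)=\lfloor\tau\cdot x+\theta\rfloor$ is a height function, and it lies in $\cH(L,\tau)$ for every period pair $(L,\tau)$.

The group $\Z^r/L$ acts on the functions counted by $Z(L,\tau)$ through $f_y(x)=f(x+y)-f(y)$. For each $f\in\cH(L,\tau)$,
\begin{equation}\label{eq:mean}
\frac1{n_L}\sum_{y\in\Z^r/L}f_y(x)=\tau\cdot x,
\end{equation}
because the left side is additive in $x$ and agrees with the right side on $L$.

Let $\al$ be a member of $U$. An \emph{ideal} is a nonempty set $\Delta\subset\Z$, bounded below, with $\Delta+a_i\subset\Delta$ for all $i$. It contains all large integers. A partition $\la$ is an $a$-core if and only if $x-a\in\beta(\la)$ for every $x\in\beta(\la)$ with $x\ge a$ \cite[Lemma 2.7.13]{JK}. Therefore $\la\mapsto\Z_{\ge0}\setminus\beta(\la)$ is a bijection from the $(a_1,\dots,a_k)$-cores to the ideals with minimum $0$.

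If $s=\min_i a_i$, then every set of integers between $\{0\}\cup[s,\infty)$ and $[0,\infty)$ is such an ideal. Thus
\begin{equation}\label{eq:trivial}
N(\al)\ge2^{s-1}.
\end{equation}

\begin{prop}\label{prop:bij}
Let $L_\al=\{v\in\Z^r:\al\cdot v\equiv0\pmod n\}$. Then $(L_\al,\al/n)$ is a period pair of index $n$, and
\[
f_\Delta(x)=\max\{j\in\Z:\al\cdot x-jn\in\Delta\}
\]
defines an order isomorphism from the ideals, under inclusion, onto $\cH(L_\al,\al/n)$. Moreover,
\[
Z(L_\al,\al/n)=nN(\al)\qquad\text{and}\qquad\rho(L_\al)\le\rho(\al)\le C\rho(L_\al).
\]
\end{prop}

\begin{proof}
The index is $n$ because $\al$ is primitive. Since $\Delta+n\subset\Delta$, we have $f_\Delta(x)\ge j$ exactly when $\al\cdot x-jn\in\Delta$, and so $f_\Delta\in\cH(L_\al,\al/n)$. Conversely, any $f\in\cH(L_\al,\al/n)$ depends only on $\al\cdot x$, and $\{\al\cdot x:f(x)\ge0\}$ is the unique ideal $\Delta$ with $f_\Delta=f$. Both maps preserve order.

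As $f_{\Delta-n}=f_\Delta+1$, the number $Z(L_\al,\al/n)$ counts ideals up to translation by $n\Z$. The number $N(\al)$ counts them up to translation by $\Z$, which acts freely. This gives the factor $n$.

Finally, $L_\al=\Z w\oplus(\al^\perp\cap\Z^r)$. The vector $\al/n$ lies in the bounded set $\cP$ and has last coordinate $1/\gamma$, so $\|v\|\le|v|\le C\|v\|$ on $\al^\perp$.
\end{proof}

\begin{example}
For the standard basis of $\Z^2$, the increments of $f$ in the direction $u_1$ form an arbitrary binary word of length $n$ with $a_1$ ones. In this case Proposition \ref{prop:bij} is Theorem \ref{thm:anderson}.
\end{example}

\subsection{Averages of height functions}

We use the following discrete Brunn--Minkowski inequality of Klartag--Lehec. Rounding is done coordinatewise.

\begin{thm}[{\cite{KL}; see \cite[Theorem 1.2]{HKS}}]\label{thm:KL}
Let $A,B,A',B'\subset\Z^m$ be finite. If $\lfloor(x+y)/2\rfloor\in A'$ and $\lceil(x+y)/2\rceil\in B'$ for all $x\in A$ and $y\in B$, then $|A|\,|B|\le|A'|\,|B'|$.
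\end{thm}

If two integer-valued functions satisfy a \emph{difference constraint} $f(x)-f(y)\le q$, then so do both of their rounded averages. In particular, rounded averages of height functions are height functions. Restricting functions to coset representatives of $L$, we obtain
\begin{equation}\label{eq:logconc}
Z(L,\tau-\delta)\,Z(L,\tau+\delta)\le Z(L,\tau)^2
\end{equation}
whenever all three pairs are period pairs.

For a finite set $P$, call $z:\Z^P\to\Z_{\ge0}$ \emph{midpoint log-concave} if
\[
z(b)\,z(b')\le z\big(\lfloor(b+b')/2\rfloor\big)\,z\big(\lceil(b+b')/2\rceil\big)\qquad\text{for all }b,b'.
\]
By Theorem \ref{thm:KL}, this holds when $z(b)$ is the (finite) number of extensions of $b$ satisfying a fixed system of difference constraints. The next lemma is a form of a standard fact of discrete convex analysis \cite{Murota}.

\begin{lem}\label{lem:jensen}
Let $z$ be midpoint log-concave, and let $b_1,\dots,b_M\in\Z^P$ have mean $\bar b$ and satisfy $z(b_i)>0$. Then
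\[
\frac1M\sum_{i=1}^M\log z(b_i)\le\int_0^1\log z\big(\lfloor\bar b+\theta\rfloor\big)\,d\theta .
\]
\end{lem}

\begin{proof}
Consider the lists $b'_1,\dots,b'_M$ with mean $\bar b$ and $\prod z(b'_i)\ge\prod z(b_i)$. Replacing two terms by their two rounded averages gives another such list. Choose a list minimizing $\sum_i\sum_xb'_i(x)^2$ and, subject to this, maximizing $\sum_i(\sum_xb'_i(x))^2$.

By the first condition, any two terms differ by at most $1$ in each coordinate. Their rounded averages are then their minimum and maximum, so the second condition forces them to be comparable. After reordering, $b'_1\le\dots\le b'_M\le b'_1+1$. It follows that $b'_i=\lfloor\bar b+\theta\rfloor$ for $(i-1)/M\le\theta<i/M$.
\end{proof}

\subsection{The function $\sigma_U$}

Let $Q_\ell=\{0,\dots,\ell-1\}^d\times\Z$, a union of $\gamma\ell^d$ cosets of $\Z w$. Let $z_\ell(\tau,\theta)$ be the number of height functions that agree with $\phi_{\tau,\theta}$ outside $Q_\ell$. It has period $1$ in $\theta$. It lies between $1$ and $2^{\gamma\ell^d}$, since a value has at most two possibilities once a neighboring value is known. Define
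\begin{equation}\label{eq:sigmal}
\sigma^{(\ell)}(\tau)=\frac1{\gamma\ell^d}\int_0^1\log z_\ell(\tau,\theta)\,d\theta\qquad(\tau\in\cP).
\end{equation}
The integrand depends only on finitely many values of $\phi_{\tau,\theta}$, so $\sigma^{(\ell)}$ is continuous by dominated convergence.

\begin{prop}\label{prop:sigma}
There is a continuous concave function $\sigma:\cP\to[0,\log2]$ such that
\begin{equation}\label{eq:rate}
|\sigma(\tau)-\sigma^{(\ell)}(\tau)|\le C\ell^{-1}\log2\ell\qquad(\tau\in\cP,\ \ell\ge1).
\end{equation}
Every period pair satisfies
\begin{equation}\label{eq:upper}
\frac{\log Z(L,\tau)}{n_L}\le\sigma(\tau)+C\,\frac{\log2\rho(L)}{\rho(L)}\,.
\end{equation}
Moreover, if $L_j=\Z w+2^jL$, then $n_{L_j}^{-1}\log Z(L_j,\tau)\to\sigma(\tau)$.
\end{prop}

\begin{proof}
Let $\ell\le\rho(L)$. Let $\partial Q_\ell$ be the outer vertex boundary of $Q_\ell$, and let $P$ consist of its $O(\ell^{d-1})$ points with last coordinate in $[0,\gamma)$. Let $z(b)$ count the extensions $f$ of $b\in\Z^P$ to $Q_\ell\cup\partial Q_\ell$ that satisfy $f(x+w)=f(x)+1$ and have increments $0$ or $1$ on the edges meeting $Q_\ell$. Then $z$ is midpoint log-concave and $z(\phi_{\tau,\theta}|_P)=z_\ell(\tau,\theta)$.

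Choose $f\in\cH(L,\tau)$ with $f(0)=0$ uniformly at random. Its mean is $\tau\cdot x$ by \eqref{eq:mean}, and each value on $P$ has $O(\ell)$ possibilities. Writing $\Ent$ for Shannon entropy, Lemma \ref{lem:jensen} gives
\[
\Ent(f|_{Q_\ell\cup\partial Q_\ell})\le\Ent(f|_P)+\mathbb E\log z(f|_P)
\le C\ell^{d-1}\log2\ell+\gamma\ell^d\sigma^{(\ell)}(\tau).
\]
The increment vectors $(f(x+u_i)-f(x))_i$, indexed by $x\in\Z^r/L$, determine $f$ and have a translation-invariant law. The image of $Q_\ell$ in $\Z^r/L$ has $\gamma\ell^d$ points, so its $n_L$ translates cover each point $\gamma\ell^d$ times. Shearer's inequality \cite{CGFS} states that if each coordinate of a random vector is covered by $q$ of some given sets, then $q$ times its entropy is at most the sum of the entropies of its restrictions to those sets. Hence
\begin{equation}\label{eq:up0}
n_L^{-1}\log Z(L,\tau)\le\sigma^{(\ell)}(\tau)+C\ell^{-1}\log2\ell\qquad(\ell\le\rho(L)).
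\end{equation}

Now fix any $\ell$ and let $\ell_0=\max_i\|u_i\|$. The blocks $y+Q_\ell$ with $y\in(\ell+\ell_0)\Z^d\times\{0\}$ are pairwise nonadjacent. Take a fundamental parallelepiped for the projection of $L$ to $\Z^d$, and dilate it by $2^j$. As $j\to\infty$, there are $(1+o(1))n_{L_j}/(\gamma(\ell+\ell_0)^d)$ blocks that project into it together with their boundaries.

We may modify $\phi_{\tau,\theta}$ independently in these blocks and extend periodically. No two resulting functions differ by a constant, so
\[
\log Z(L_j,\tau)\ge\sum_y\log z_\ell(\tau,\theta+\tau\cdot y).
\]
Integrate over $\theta$, and apply \eqref{eq:up0} to $L_j$ for large $j$. We find that every limit point of $n_{L_j}^{-1}\log Z(L_j,\tau)$ is within $C\ell^{-1}\log2\ell$ of $\sigma^{(\ell)}(\tau)$.

Every rational slope belongs to a period pair. By continuity, the functions $\sigma^{(\ell)}$ therefore converge uniformly on $\cP$ to a function $\sigma$ satisfying \eqref{eq:rate}, and the last assertion follows. Taking $\ell=\rho(L)$ in \eqref{eq:up0} gives \eqref{eq:upper}. Finally, \eqref{eq:logconc} shows that $\sigma$ is midpoint concave on rational slopes, and so it is concave.
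\end{proof}

We define
\[
\sigma_U(\al)=(\al\cdot w)\,\sigma\big(\al/(\al\cdot w)\big)\qquad(\al\in\cC_U),
\]
which is concave and homogeneous. The upper bound in Theorem \ref{thm:main}(a) follows from \eqref{eq:upper} and Proposition \ref{prop:bij}.

\subsection{Double covers and short relations}

\begin{lem}\label{lem:cover}
Let $(L,\tau)$ be a period pair, and let $L'\subset L$ have index $2$ and contain $w$. If some $v\in L\setminus L'$ is at distance at most $D$ from $0$, then
\[
Z(L',\tau)\le\#\{(f,g)\in\cH(L,\tau)^2:\ f(0)=0,\ |f-g|\le D\text{ everywhere}\}.
\]
\end{lem}

\begin{proof}
For $F\in\cH(L',\tau)$ put $F^*(x)=F(x+v)-\tau\cdot v$. Then $F^{**}=F$, so $F^+=\max(F,F^*)$ and $F^-=\min(F,F^*)$ lie in $\cH(L,\tau)$. The function $F-F^*$ takes opposite values at $x$ and $x+v$, and hence vanishes somewhere on every path joining them. Thus $F^+-F^-\le D$.

Fix $F^+$ and $F^-$, and let $q$ be the number of components of $\{F^+>F^-\}$ in $\Z^r/L$. The sign of $F-F^*$ is constant along paths in $\{F^+>F^-\}$. So $F$ is determined by this sign at one point above each component, and there are at most $2^q$ possibilities for $F$.

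On the other hand, we may set $(f,g)=(F^+,F^-)$ or $(F^-,F^+)$ independently on each component, and $f=g=F^+$ elsewhere. On each edge, each of $f$ and $g$ agrees with $F^+$ or with $F^-$ at both ends. This gives $2^q$ pairs in $\cH(L,\tau)^2$ with maximum $F^+$ and minimum $F^-$. Now sum over the pairs $(F^+,F^-)$ up to a common additive constant.
\end{proof}

\begin{prop}\label{prop:lower}
Every period pair satisfies
\[
E(L,\tau):=\frac{\log\big(8n_LZ(L,\tau)\big)}{n_L}-\sigma(\tau)\ge0 .
\]
\end{prop}

\begin{proof}
In Lemma \ref{lem:cover} we may take $D=2n_L-1$, since $\Z^r/L'$ is connected and has $2n_L$ vertices. Hence $Z(L',\tau)\le4n_LZ(L,\tau)^2$, which says that $E(L',\tau)\le E(L,\tau)$. The group $\Z w+2^jL$ is reached from $L$ by steps of index $2$, and $E(\Z w+2^jL,\tau)\to0$ by Proposition \ref{prop:sigma}.
\end{proof}

Taking $L=L_\al$ completes the proof of Theorem \ref{thm:main}(a).

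\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $L=L_\al$, $\tau=\al/n$, and $s=\min_ia_i$. A shortest nonzero $v\in\al^\perp\cap\Z^r$ is primitive. So some subgroup $L'$ of index $2$ in $L$ contains $w$ but not $v$, and Lemma \ref{lem:cover} applies with an integer $D$ depending only on $U$ and $B$. Put $m=2Dn$, and let $I(m)$ be the number of ideals with $[m,\infty)\subset\Delta\subset[0,\infty)$.

Let $P$ be a set of coset representatives of $L$, and let $z(b)$ count the $g\in\cH(L,\tau)$ with $|g-b|\le D$ on $P$. By Theorem \ref{thm:KL}, $z$ is midpoint log-concave. For $f\in\cH(L,\tau)$, the value of $z$ is the same at $f$ and at all the $f_y$. So \eqref{eq:mean} and Lemma \ref{lem:jensen} give
\[
z(f|_P)\le\max_\theta z(\phi_{\tau,\theta}|_P)=I(m),
\]
where the equality holds because flat functions correspond to half-lines in Proposition \ref{prop:bij}. Therefore
\begin{equation}\label{eq:short}
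e^{2\sigma_U(\al)}\le16n\,Z(L',\tau)\le16n^2N(\al)\,I(m).
\end{equation}

Let $S$ be the monoid generated by the moduli, and let $q=|S\cap[0,m+s)|$. Then $q\le(2DB+2)^k$. For $J\subset\{-s,\dots,-1\}$, send each ideal $\Delta$ counted by $I(m)$ to the ideal $\Delta\cup(J+S)$. The set of negative elements of the image is $J$. For fixed $J$ the map is at most $2^{q|J|}$-to-one, because $J+S$ has at most $q|J|$ elements in $[0,m)$. All images have minimum in $[-s,m]$. Summing over $J$, we obtain
\[
I(m)\,(1+2^{-q})^s\le(m+s+1)\,N(\al).
\]
Together with \eqref{eq:short}, this gives
\[
\log N(\al)\ge\sigma_U(\al)+\tfrac s2\log(1+2^{-q})-\tfrac12\log\big(16n^2(m+s+1)\big).
\]
Since $s\ge n/B$ and $q$ is bounded, the assertion follows.
\end{proof}

The \emph{relation group} of a tuple $a$ is $\{v\in\Z^k:a\cdot v=0\}$. It is \emph{saturated}, meaning that the quotient of $\Z^k$ by it is free. We say that subgroups $R_j\subset\Z^k$ \emph{converge} to $R$ if their indicator functions converge pointwise. Every sequence of subgroups has a convergent subsequence, and a limit of saturated subgroups is saturated. Since the limit $R$ is finitely generated, $R\subset R_j$ for all large $j$.

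For saturated $R$, let $U_R$ be the image of the standard basis $e_1,\dots,e_k$ in $\Z^k/R\cong\Z^{r(R)}$. When $U_R$ is a linear family, its members correspond to the tuples of positive integers in $R^\perp$ with greatest common divisor $1$.

\begin{cor}\label{cor:all}
Consider a sequence of $k$-tuples $a$ with $\gcd(a)=1$, bounded ratios, and $n\to\infty$. If the relation groups converge to $R$, then $\log N(a)\sim\sigma_{U_R}(a)$. In general, $\log N(a)\sim\sigma_k(a)$ holds if and only if $\rho(a)\to\infty$.
\end{cor}

\begin{proof}
In the first statement the tuples eventually lie in $R^\perp$, and $r(R)\ge2$ because there are infinitely many of them. As members of $U_R$ they have $\rho\to\infty$. Both statements now follow from Theorem \ref{thm:main}(a), (b) and \eqref{eq:trivial}.
\end{proof}

\subsection{Gluing two height functions}

We next prove an approximate converse to Lemma \ref{lem:cover}. In this subsection $(L,\tau)$ is a period pair, $m$ is an integer with $1\le m\le\rho(L)$, and $\xi\in\R^r$ satisfies $\xi\cdot w=0$ and $\xi\cdot L=\Z$. Put
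\[
\eta=\max_i|\xi\cdot u_i|,\qquad
\Theta=\sqrt{m\log2n_L},\qquad
\Lambda=n_L\,\eta\,m^{1-d}\log2n_L,
\]
and define thin slices $T_j=\{x\in\Z^r:j\le\xi\cdot x<j+\eta\}$ and $T=\bigcup_{j\in\Z}T_j$.

\begin{lem}\label{lem:flat}
We have $\Lambda\ge c\log2n_L$. At least $e^{-C\Lambda}Z(L,\tau)$ functions $f\in\cH(L,\tau)$ satisfy
\[
f(0)=0\qquad\text{and}\qquad|f(x)-\tau\cdot x|\le\Theta+1\quad\text{for all }x\in T .
\]
\end{lem}

\begin{proof}
Call $f$ \emph{tame} if $|f(y)-f(x)-\tau\cdot(y-x)|\le\Theta$ whenever $x$ and $y$ are at distance at most $m$. We first show, by the martingale argument of Cohn--Elkies--Propp \cite{CEP}, that at least half of the functions are tame.

Fix a path of length at most $m$ from $x$ to $y$. Choose $f\in\cH(L,\tau)$ uniformly subject to $f(x)=0$, and reveal its values along the path. At each step the revealed data have at most two possibilities $b,b'$, and these satisfy $b\le b'\le b+1$. Let $A_b$ be the set of functions in $\cH(L,\tau)$ with data $b$. For $f\in A_b$ and $g\in A_{b'}$ we have $\min(f,g)\in A_b$ and $\max(f,g)\in A_{b'}$.

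The Ahlswede--Daykin inequality \cite{AD} says that Theorem \ref{thm:KL} also holds with the minimum and maximum in place of the two rounded averages. It gives $|A_b\cap G|\,|A_{b'}|\le|A_b|\,|A_{b'}\cap G|$ for every increasing event $G$, and likewise for the pair $b'\le b+1$. Hence
\[
\mathbb E[f(y)\mid b]\le\mathbb E[f(y)\mid b']\le\mathbb E[f(y)\mid b]+1 .
\]
Thus each martingale increment lies, conditionally, in an interval of length $1$. By \eqref{eq:mean} and the Azuma--Hoeffding inequality, the condition at $(x,y)$ fails with probability at most $2e^{-2\Theta^2/m}=1/(2n_L^2)$. This condition depends only on $x$ and $y$ modulo $L$, so a union bound proves our claim.

Let $P\ni0$ be a maximal subset of $T$ whose points have mutual distances greater than $m$ in $\Z^r/L$. The balls of radius $m/2$ around these points in $\Z^r/L$ are disjoint. Each has at least $cm^d$ vertices, because $m\le\rho(L)$. On their union, $\xi\cdot x$ lies in an interval of length $(m+1)\eta$ modulo $1$. The homomorphism $x\mapsto\xi\cdot x$ maps $\Z^r/L$ onto a cyclic subgroup of $\R/\Z$ with spacing at most $\eta$. So the union has at most $(m+2)\eta n_L$ points, and
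\[
1\le|P|\le Cn_L\,\eta\,m^{1-d}.
\]
This proves the first assertion.

Let $z(b)$ count the tame $f\in\cH(L,\tau)$ with $f|_P=b$. Tameness is a system of difference constraints, so $z$ is midpoint log-concave. Choose $f$ uniformly among the tame functions with $f(0)=0$. Tameness is preserved by $f\mapsto f_y$, so the mean of $f(x)$ is $\tau\cdot x$. Each $f(x)$ has at most $n_L$ possible values, since $x$ is at distance less than $n_L$ from $L$. By Lemma \ref{lem:jensen}, there is $\theta\in[0,1)$ with
\[
\log\tfrac12Z(L,\tau)\le\Ent(f|_P)+\mathbb E\log z(f|_P)\le|P|\log n_L+\log z(\phi_{\tau,\theta}|_P).
\]
Every point of $T$ is within distance $m$ of $P+L$. Hence the functions counted by $z(\phi_{\tau,\theta}|_P)$ have the required properties.
\end{proof}

\begin{prop}\label{prop:glue}
Suppose that $\eta\le1/4$, that $W>4\Theta+4$ is an integer, and that $\tau\pm W\xi\in\cP$. Let $L'=\{v\in L:\xi\cdot v\text{ is even}\}$. Then
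\[
Z(L',\tau)\ge e^{-C\Lambda}\,Z(L,\tau+W\xi)\,Z(L,\tau-W\xi).
\]
\end{prop}

\begin{proof}
Let $f\in\cH(L,\tau+W\xi)$ and $g\in\cH(L,\tau-W\xi)$ satisfy the conclusion of Lemma \ref{lem:flat} for their respective slopes. It suffices to map such pairs injectively to functions $F\in\cH(L',\tau)$ with $F(0)=0$.

Put $\psi=f-g$. Then $\psi(x+v)=\psi(x)+2W\xi\cdot v$ for $v\in L$, and
\begin{equation}\label{eq:psi}
|\psi-2jW|\le2W\eta+2\Theta+2<W\qquad\text{on }T_j.
\end{equation}
Let $\Omega_j=\{x:j\le\xi\cdot x<j+1\}$. Let $V_j$ be the set of points joined to $T_j$ by a path in $\Omega_j$ on which $\psi<(2j+1)W$. By \eqref{eq:psi}, $T_j\subset V_j$. Give the points of $V_j$ the label $j$, and those of $\Omega_j\setminus V_j$ the label $j+1$. Translation by $v\in L$ adds $\xi\cdot v$ to each label. At a point with label $j$, define $F=F_j$, where
\[
F_j=\begin{cases}f-jW&\text{if $j$ is even,}\\ g+jW&\text{if $j$ is odd.}\end{cases}
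\]
Then $F(0)=0$, and $F(x+v)=F(x)+\tau\cdot v$ for $v\in L'$. Note that $F_j=F_{j+1}$ wherever $\psi=(2j+1)W$.

We check that $F$ is a height function. Suppose first that $x\in\Omega_j$ is adjacent to $y\in\Omega_{j+1}$. Then $y\in T_{j+1}$, so $\psi(x)\ge(2j+1)W$ by \eqref{eq:psi}, and both points have label $j+1$. Hence an edge with two different labels joins some $x\in V_j$ to some $y\in\Omega_j\setminus V_j$. In that case $\psi(x)<(2j+1)W\le\psi(y)$, which forces
\begin{equation}\label{eq:seam}
\psi(y)=(2j+1)W.
\end{equation}
So $F$ agrees with a single $F_j$ at both ends of every edge, and $F\in\cH(L',\tau)$.

It remains to recover $(f,g)$ from $F$. Fix $v\in L$ with $\xi\cdot v=1$ and put $F^*(x)=F(x+v)-\tau\cdot v$. At a point with label $j$, the value of $F^*$ is $g+jW$ for even $j$, and $f-jW$ for odd $j$. Therefore
\[
F+F^*=f+g,\qquad F-F^*=(-1)^j(\psi-2jW).
\]
Thus $F-F^*<W$ on $V_0$, while by \eqref{eq:seam} we have $F-F^*=W$ at every point of $\Omega_0\setminus V_0$ adjacent to $V_0$. It follows that $V_0$ is the set of points joined to $T_0$ by a path in $\Omega_0$ on which $F-F^*<W$. So $F$ determines $V_0$, hence all the labels, hence both $f+g$ and $f-g$.
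\end{proof}

\subsection{Typical moduli}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
We first discard the members with a short relation. Those with $n\le X$ lie in a cube of side $O(X)$. Let $v$ be primitive with $|v|=q=O(X)$. The equation $\al\cdot v=0$ determines one coordinate of $\al$ from the other $d$, and confines these to $q^{d-1}$ classes modulo $q$. So it has $O(X^d/q)$ solutions in the cube, and there are $O(q^d)$ such vectors $v$. Summing over $q$, we see that for $0<\delta\le1$ at most $C\delta^dX^r$ members with $n\le X$ have
\[
\rho(L_\al)<\rho_0:=\delta X^{1/d}.
\]
Hence we can fix $\delta$ and a compact convex set $K\subset\cC_U$ so that, for large $X$, all but $\eps X^r/2$ of the members with $n\le X$ satisfy $\al\in XK$ and $\rho(L_\al)\ge\rho_0$. Call these members \emph{good}. From now on constants may depend on $\eps$. For good members, $n$ has order $X$.

Let $\al$ be good and $\tau=\al/n$. By Mahler's transference theorem, the dual of a lattice in $\R^d$ with minimum at least $\rho_0$ has a basis of vectors of length $O(1/\rho_0)$ \cite[Chapters V and VIII]{Cassels}. Apply this to the projection of $L_\al$ to $\Z^d$. Denote the basis by $\xi_1,\dots,\xi_d$, after appending a zero coordinate to each vector.

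Put $L^{(0)}=L_\al$. For $j=qd+i-1$ with $q\ge0$ and $1\le i\le d$, define
\[
\xi^{(j)}=2^{-q}\xi_i,\qquad
L^{(j+1)}=\{v\in L^{(j)}:\xi^{(j)}\cdot v\text{ is even}\},\qquad
\rho_j=2^q\rho_0 .
\]
Then $L^{(j)}$ has index $n_j=2^jn$, and
\[
\xi^{(j)}\cdot L^{(j)}=\Z,\qquad\rho(L^{(j)})\ge\rho_j,\qquad|\xi^{(j)}|=O(1/\rho_j).
\]
At step $j$ we use
\[
m_j=\lfloor\rho_j^{1/d}\rfloor,\qquad
W_j=\big\lceil4\sqrt{m_j\log2n_j}\,\big\rceil+5,\qquad
h_j=\rho_j^{-1+1/(2d)}\sqrt{\log(2^jX)}.
\]
The number $h_j$ does not depend on $\al$. We have $|W_j\xi^{(j)}|=O(h_j)$, and the corresponding quantity $\Lambda$ is $O(n_jh_j^2)$. Also
\begin{equation}\label{eq:h}
h_j\le Ch_0\,2^{-j/(2d)}\sqrt{j+1},\qquad h_0\ge1/X,\qquad h_0\to0\text{ as }X\to\infty .
\end{equation}
Put $M=4d$. For large $X$ the vectors $\tau\pm MW_j\xi^{(j)}$ lie in $\cP$, and Proposition \ref{prop:glue} applies at every step.

Write $E_j=E(L^{(j)},\tau)$. By \eqref{eq:logconc}, the sequence $Z(L^{(j)},\tau+iW_j\xi^{(j)})$ with $|i|\le M$ is log-concave. Applying Proposition \ref{prop:lower} at $i=\pm M$, we get
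\[
\frac{\log\big(8n_jZ(L^{(j)},\tau\pm W_j\xi^{(j)})\big)}{n_j}
\ge\Big(1-\frac1M\Big)\big(\sigma(\tau)+E_j\big)+\frac1M\,\sigma\big(\tau\pm MW_j\xi^{(j)}\big).
\]
Insert these two bounds in Proposition \ref{prop:glue}. The terms $\log 8n_j$ are $O(\Lambda)$ by Lemma \ref{lem:flat}, so
\[
E_{j+1}\ge\Big(1-\frac1M\Big)E_j-D_j-Ch_j^2,
\]
where
\[
D_j=2\sigma(\tau)-\sigma\big(\tau+MW_j\xi^{(j)}\big)-\sigma\big(\tau-MW_j\xi^{(j)}\big)\ge0 .
\]
We have $(1-1/M)^{-j}\le(4/3)^{j/d}$, and $(4/3)^{j/d}E_j\to0$ as $j\to\infty$ by \eqref{eq:upper}. Iteration therefore gives
\begin{equation}\label{eq:iterate}
E_0\le C\sum_{j\ge0}(4/3)^{j/d}\,(D_j+h_j^2).
\end{equation}

We now average $D_j$ over $\al$. Let $G(\al,y)=2\sigma_U(\al)-\sigma_U(\al+y)-\sigma_U(\al-y)$. By homogeneity, $nD_j=G(\al,y)$ for a vector $y$ whose $\ell^1$-norm is at most $t_j:=CXh_j$. For large $X$, the $t_j$-neighborhood of $XK$ lies in $XK'$ for a fixed compact convex $K'\subset\cC_U$. On $XK'$ the one-sided partial derivatives of $\sigma_U$ are bounded independently of $X$. Since $G$ is nonnegative, even, and convex in $y$,
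\[
nD_j\le\sum_{i=1}^rG(\al,t_je_i).
\]
A concave function $\varphi$ of one variable, with right derivative $\varphi'$, satisfies
\[
2\varphi(x)-\varphi(x+t)-\varphi(x-t)\le t\,\big(\varphi'(x-t)-\varphi'(x+t)\big).
\]
The sum of the right side over consecutive integers $x$ is at most $t(2t+1)$ times the total variation of $\varphi'$. Apply this on each of the $O(X^{r-1})$ lattice lines in a coordinate direction that meet $XK$. We obtain
\[
\sum_{\al\text{ good}}D_j\le CX^{r-2}\,t_j(t_j+1)\le CX^r\,(h_j^2+h_j/X).
\]
Since $4/3<\sqrt2$, it follows from \eqref{eq:h} and \eqref{eq:iterate} that $\sum_{\al\text{ good}}E_0\le CX^rh_0^2$. As $E_0\ge0$, Markov's inequality shows that all but $\eps X^r/2$ of the good members satisfy
\[
\log\big(8n^2N(\al)\big)-\sigma_U(\al)=nE_0\le CXh_0^2\le Cn^{1-2/d+1/d^2}\log n .
\]
The exponent equals $((r-2)/(r-1))^2$. The lower bound is contained in part (a).
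\end{proof}

\section{Core partitions with nearly equal moduli}\label{sec:3}

\subsection{Many moduli}

We first show that the growth rate tends to $2$ as the number of moduli increases, whatever the relations among them. The proof is a container argument in the style of Kleitman--Winston \cite{KW}.

\begin{prop}\label{prop:many}
Let $A$ be a set of $k\ge2$ integers with $\gcd A=1$, $s=\min A\ge2$, and $b=\max A\le2s$. Then, with an absolute constant $C$,
\[
\log N(A)\le b\log2+Cs\,\frac{\log k}{\sqrt k}\,.
\]
\end{prop}

\begin{proof}
Let $S$ be the monoid generated by $A$. Sums of at most $i$ elements of $A$ meet at least $\min(i+1,s)$ classes modulo $s$. In particular, $|\Z_{\ge0}\setminus S|\le2s^2$.

We identify an ideal $\Delta$ with minimum $0$ by asking questions ``is $x\in\Delta$?''. Let $V$ be the set of undecided integers, initially $\Z_{\ge0}\setminus S$, and let $m=|V|$. A positive answer removes $x+S$ from $V$, and a negative answer removes $x-S$. At all times $V$ is the difference of two ideals. So for $0\ne y\in S$, it meets each class modulo $y$ in consecutive terms of that class. Hence at most $y$ elements $x\in V$ have $x+y\notin V$, and at most $y$ have $x-y\notin V$. We always ask about the least $x$ with the property specified below.

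Suppose first that $m>8s$, and let $Y=S\cap[0,m/4]$. For each $y\in Y$, at least half of the $x\in V$ have both $x\pm y\in V$. So some $x$ has this property for at least half of the $y\in Y$, and either answer about $x$ removes at least $|Y|/2$ elements.

We have $A\subset Y$. Moreover, let $i=\lfloor m/(12s)\rfloor\le s-1$. Adding $0,s,\dots,is$ to sums of at most $i$ moduli produces at least $(i+1)^2$ elements of $Y$. Thus $|Y|\ge\max(k,(m/12s)^2)$. The number of questions asked while $2^hs<m\le2^{h+1}s$ is therefore $1+O(s\min(2^h/k,2^{-h}))$. Since $k\le s+1$, the total number in this stage is $O(\log s+s/\sqrt k)=O(s/\sqrt k)$.

Suppose next that $b+s/\sqrt k<m\le8s$. For each $a\in A$, more than $s/\sqrt k$ elements $x\in V$ have $x+a\in V$. So for some $x$ a positive answer removes at least $\sqrt k/8$ elements. This stage has at most $8s$ questions and at most $64s/\sqrt k$ positive answers. It thus has $\exp(O(s\log k/\sqrt k))$ possible outcomes.

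After these two stages, at most $2^{b+s/\sqrt k}$ possibilities for $\Delta$ remain.
\end{proof}

\subsection{The set of growth rates}

Let $k\ge2$ and $\mathbf1=(1,\dots,1)\in\Z^k$. Call a subgroup $R\subset\Z^k$ \emph{admissible} if it is saturated, is orthogonal to $\mathbf1$, and contains no $e_i-e_l$ with $i\ne l$. Then $r(R)\ge2$, the list $U_R$ is a linear family, and $\mathbf1$ lies in its cone. Put
\[
\kappa(R)=\exp\sigma_{U_R}(\mathbf1).
\]
A sequence of $k$-tuples is \emph{nearly equal} if each tuple has distinct entries with greatest common divisor $1$, the minima tend to infinity, and the ratios tend to $1$. It has \emph{type} $R$ if its relation groups converge to $R$.

\begin{lem}\label{lem:kappa}
\leavevmode
\begin{enumerate}
\item[(a)] If a nearly equal sequence has type $R$, then $R$ is admissible and $N(a)^{1/\min a}\to\kappa(R)$.
\item[(b)] Every admissible $R$ is the type of a nearly equal sequence.
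\item[(c)] If $R\subsetneq R'$ are admissible, then $\kappa(R)<\kappa(R')$.
\item[(d)] If admissible groups $R_j$ converge to $R$, then $R$ is admissible and $\kappa(R_j)\to\kappa(R)$.
\item[(e)] Every admissible $R\subset\Z^k$ satisfies $2<\kappa(R)\le\min\big(4,\,2e^{C(\log k)/\sqrt k}\big)$, with $C$ absolute.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $a/\min a\to\mathbf1$, every vector of $R$ is orthogonal to $\mathbf1$. No $e_i-e_l$ is a relation, because the entries are distinct. The limit follows from Corollary \ref{cor:all} and the continuity of $\sigma_{U_R}$.

(b) Given $j$, choose $y\in R^\perp\cap\Z^k$ such that $y\cdot v\ne0$ for all $v\in\Z^k\setminus R$ with $|v|\le j$. This is possible since $R$ is saturated. Take $a=t\mathbf1+y$, where the integer $t>j\sum_i|y_i|$ is chosen so that $a_1$ is prime. The relations of $a$ of norm at most $j$ are exactly those in $R$. For large $j$ we have $a_2\ne a_1$ and $0<a_2<2a_1$, so $\gcd(a_1,a_2)=1$. These tuples form the required sequence.

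(c) The tuples in a sequence of type $R'$ are eventually members of $U_R$. As such they have bounded $\rho$, because of a fixed vector in $R'\setminus R$. Apply Theorem \ref{thm:main}(b) to $U_R$.

(d) By (a) and (b), choose for each $j$ a tuple $a$ far along a sequence of type $R_j$. We may require that $\min a>j$, that all ratios are within $1/j$ of $1$, that $N(a)^{1/\min a}$ is within $1/j$ of $\kappa(R_j)$, and that the relations of norm at most $j$ are those in $R_j$. These tuples form a nearly equal sequence of type $R$, and (a) applies.

(e) We have $\kappa(R)\ge2$ by \eqref{eq:trivial}. The tuples in (b) satisfy $N(a)\le N(a_1,a_2)\le2^{a_1+a_2}$, so $\kappa(R)\le4$. The other upper bound is Proposition \ref{prop:many}.

Finally, take a sequence of type $R$ and append the modulus $2\max a-\min a$ to each tuple. This does not increase $N$. A subsequence of the new sequence has a nonzero type $R'\subset\Z^{k+1}$. Comparing $R'$ with the zero subgroup of $\Z^{k+1}$ in (c), we get $\kappa(R)\ge\kappa(R')>2$.
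\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
Let the sets $A_j$ define a growth rate. On a subsequence, either $|A_j|\to\infty$, or $|A_j|$ is constant and the relation groups converge. In the first case the rate is $2$, by \eqref{eq:trivial} and Proposition \ref{prop:many}. This case occurs, for example, for $A_j=\{j^2,\dots,j^2+j\}$. By Lemma \ref{lem:kappa},
\[
\cK=\{2\}\cup\{\kappa(R):k\ge2,\ R\subset\Z^k\text{ admissible}\}.
\]
This is a countable subset of $[2,4]$, and it contains $4$ by Theorem \ref{thm:anderson}.

Suppose that distinct numbers $\kappa(R_j)$ converge to some $\kappa>2$. By Lemma \ref{lem:kappa}(e), the values of $k$ are bounded. So on a subsequence $k$ is fixed and $R_j\to R$, and then $\kappa=\kappa(R)$ by Lemma \ref{lem:kappa}(d). For large $j$ in this subsequence we have $R\subsetneq R_j$, whence
\begin{equation}\label{eq:limit}
\kappa(R_j)>\kappa(R)\qquad\text{and}\qquad r(R_j)<r(R).
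\end{equation}
Therefore $\cK$ is closed and contains no infinite strictly increasing sequence.

Let $\cK^{(i)}$ be the $i$th derived set of $\cK$. We claim that
\begin{equation}\label{eq:derived}
\cK^{(i)}\setminus\{2\}=\{\kappa(R):r(R)\ge i+2\}.
\end{equation}
This holds for $i=0$. Assume it for $i$. The inclusion $\subset$ for $i+1$ follows from \eqref{eq:limit}. Conversely, let $r(R)\ge i+3$. The free abelian group $(\mathbf1^\perp\cap\Z^k)/R$ has rank at least $2$, so it contains primitive vectors $v_j$ tending to infinity. The preimages $R_j$ of $\Z v_j$ converge to $R$, are admissible for large $j$, and have $r(R_j)=r(R)-1$. By Lemma \ref{lem:kappa}(c) and (d), the points $\kappa(R_j)\in\cK^{(i)}$ tend to $\kappa(R)$ and differ from it. This proves \eqref{eq:derived}.

In decreasing order, the compact set $\cK$ is well ordered. It is therefore order isomorphic and homeomorphic to an interval of ordinals $[0,\zeta]$, with $2$ corresponding to $\zeta$. For $i\ge1$, the $i$th derived set of this interval consists of the nonzero multiples of $\omega^i$.

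Taking $R=0\subset\Z^{i+2}$ in \eqref{eq:derived} shows that $\zeta>\omega^i$ for every $i$. If $\zeta>\omega^\omega$, then some $\kappa>2$ lies in all the derived sets, contrary to \eqref{eq:derived} and Lemma \ref{lem:kappa}(e). Hence $\zeta=\omega^\omega$.
\end{proof}

\subsection{The $(s,s+t,s+u,s+t+u)$-core partitions}

An \emph{ice configuration} on the $m\times m'$ toroidal grid is an orientation of the edges with two incoming edges at every vertex. Let $Y(m,m')$ be the number of these configurations.

\begin{thm}[{\cite{Lieb}; see \cite[Theorem 1]{DKKMT}}]\label{thm:lieb}
As $m$ and $m'$ run through the even integers,
\[
\lim_{m\to\infty}\ \lim_{m'\to\infty}\frac{\log Y(m,m')}{mm'}=\frac32\log\frac43\,.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:ice}]
The family consists of $u_1=(1,0,0)$, $u_2=(1,1,0)$, $u_3=(1,0,1)$, and $u_4=(1,1,1)$. In these coordinates $w=(4,2,2)$. By Theorem \ref{thm:main}(a) and continuity, $s^{-1}\log N$ tends to $4\sigma(\tau)$, where $\tau=(1/4,0,0)$. We must show that $\sigma(\tau)=\frac34\log\frac43$.

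The vectors $u_1,u_2,w/2$ form a basis of $\Z^3$. Let $\pi:\Z^3\to\Z^2$ send them to $e_1,e_2,0$. Then $\pi(u_3)=-e_2$ and $\pi(u_4)=-e_1$. For a height function $f$, put
\[
h(y)=\min\{x_1:\pi(x)=y,\ f(x)\ge0\}.
\]
This is a bijection onto the functions $h:\Z^2\to\Z$ that have $h(0)$ even and change by exactly $\pm1$ along each edge of the square grid. Its inverse is $f(x)=\lfloor(x_1-h(\pi(x)))/4\rfloor$.

For even $m,m'$, let $H_{j,j'}$ count such functions with
\[
h(0)=0,\qquad h(y+me_1)=h(y)+2j,\qquad h(y+m'e_2)=h(y)+2j'.
\]
Orienting each edge of the dual grid so that the larger height is on its left gives $Y(m,m')=\sum_{j,j'}H_{j,j'}$. At most $(m+1)(m'+1)$ terms are nonzero. The symmetry $h\mapsto-h$, and Theorem \ref{thm:KL} applied to the functions $(h(y)+y_1+y_2)/2$, give
\[
H_{j,j'}^2=H_{j,j'}H_{-j,-j'}\le H_{0,0}^2 .
\]
Thus $\log H_{0,0}=\log Y(m,m')+O(\log mm')$.

Let $L$ be generated by $w$ and by the lifts of $me_1$ and $m'e_2$ that have first coordinate $0$. Then $(L,\tau)$ is a period pair of index $2mm'$. Since $f(0)=0$ means $h(0)\in\{0,-2\}$, we have $Z(L,\tau)=2H_{0,0}$. As $m,m'\to\infty$ we have $\rho(L)\to\infty$, so $(2mm')^{-1}\log Z(L,\tau)\to\sigma(\tau)$ by \eqref{eq:upper} and Proposition \ref{prop:lower}. Theorem \ref{thm:lieb} now gives the value of $\sigma(\tau)$.
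\end{proof}

\begin{example}
Since $\rho(m^3,1,m)\ge m$, the number of $(m^3,\,m^3+1,\,m^3+m,\,m^3+m+1)$-cores is $(64/27)^{m^3+o(m^3)}$.
\end{example}

\begin{rem}
For three unrelated moduli the height functions are lozenge tilings. The known entropy of these tilings \cite{CKP,Kenyon} gives
\[
\sigma_3(a_1,a_2,a_3)=-\frac n\pi\sum_{i=1}^3\int_0^{\pi a_i/n}\log(2\sin x)\,dx ,
\]
with growth rate $2.6358\ldots$. The single relation $a_1+a_3=2a_2$ raises this to the Motzkin rate $3$.

For four unrelated moduli, Lemma \ref{lem:kappa}(c) and Theorem \ref{thm:ice} give
\[
\tfrac14\sigma_4(1,1,1,1)<\tfrac14\log\tfrac{64}{27}=0.2157\ldots .
\]
The left side is the entropy per tile of the three-dimensional rhombus tilings studied by Widom--Mosseri--Destainville--Bailly \cite{WMDB}, whose Monte Carlo estimate is $0.214\pm0.002$.
\end{rem}

\section{Concluding remarks}

We have no closed form for $\sigma_k$ when $k\ge4$, and we do not claim that the exponent in Theorem \ref{thm:main}(c) is optimal. For two moduli the difference $\log N-\sigma_2$ has order $\log n$. It would be interesting to decide whether the difference is $O(\log n)$ for almost all members of every linear family.

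\end{document}
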